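\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\pf}{\noindent\textit{Proof.\ \ }}
\newcommand{\eopf}{\hspace*{\fill}$\square$\par\medskip}

\title{Minors for alternating dimaps, by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of Farr's structure theorems for minors of alternating
dimaps: the relation between the three reductions and triality, the
commutation theorem, and the excluded minor theorem for bounded genus.
When the half-edges of a dimap are taken as the vertices of a
3-edge-coloured cubic graph, the three reductions become one operation,
the cancellation of two adjacent vertices. Triality only renames the
colours, and cancellations of disjoint pairs commute. We also decide
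commutativity for overlapping pairs, and find the dimaps on which all
reductions commute. This corrects some statements in Farr's preprint.
\end{abstract}

\section{Introduction}

Deletion and contraction of edges commute, are exchanged by duality, and
lead to excluded minor theorems. Farr \cite{farr} asked what becomes of
these facts for alternating dimaps, where duality gives way to Tutte's
triality. He defined three minor operations, or \textit{reductions}, and
obtained three structure theorems.
\begin{itemize}
\item Triality permutes the reductions cyclically \cite[Theorem 4]{farr}.
\item Two reductions commute, except possibly in one local configuration
and its two images under triality
\cite[Theorems 7, 11, Corollaries 12, 13]{farr}.
\item The dimaps of genus less than $k$ are those with no minor that is a
disjoint union of posies of total genus $k$ \cite[Theorem 21]{farr}.
\end{itemize}
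We take these together as the main result of \cite{farr}, and prove all
three in full from the definitions. The results of that paper on binary
functions and Tutte invariants are not considered here.

Farr describes a reduction by a table of its effects on three permutations
of the edges. His proofs of the first two theorems compare such tables,
and the second needs many pages of cases. We replace the table by a single
rule, which treats the three reductions alike and has no special cases for
loops. This is done in \S\ref{sec:minors}, and the triality theorem follows
at once. In \S\ref{sec:comm} the commutation theorem is reduced to the fact
that shortening a path does not move its ends. In \S\ref{sec:genus} the
excluded minor theorem is reduced to the fact that a connected graph whose
edges are all loops has one vertex.

The second half of \S\ref{sec:comm} settles the exceptional configuration.
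It is not needed for the three theorems above, and \S\ref{sec:genus} does
not use \S\ref{sec:comm} at all.

\subsection{History and related work}

Alternating dimaps, triality, and their description by bipartite cubic
(\textit{bicubic}) maps are due to Tutte \cite{tutte48,tutte75}.
Edge-coloured cubic graphs are also a standard encoding of maps and
hypermaps; see \cite{lins,emn}. Farr observes that operations of Batagelj
\cite{batagelj} on plane triangulations and of Jaeger \cite{jaeger} on
plane bicubic maps correspond to restricted forms of his reductions.
Yow, Farr and Morgan \cite{yfm} remark that the theory can be formulated
with bicubic maps, where triality cycles the colours, although they work
with dimaps. So the model below is not new. Our contribution is to use it
for the proofs. We know of no earlier proofs of Farr's theorems other than
his own.

Deleting two vertices of an edge-coloured graph and joining up the loose
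ends by colour is the operation used in the dipole moves of Ferri and
Gagliardi \cite{fg}. Reducing a connected dimap to a posy of the same genus
is the two-dimensional case of the usual way of obtaining a crystallisation
\cite{pezzana,fg}. The plan of \S\ref{sec:genus}, to reduce until every
further reduction lowers the genus, is Farr's. We replace his examination
of semiloops and of the faces around a vertex by an appeal to triality.
No result of any of these papers is assumed.

Numbered references to \cite{farr} are to the preprint of November 2013.
Our corrections concern that text; we have not compared it with the journal
version.

\subsection{Definitions and notation}

An \textit{alternating dimap} $G$ is a finite digraph with no isolated
vertices, with each component cellularly embedded in its own closed
oriented surface, such that incoming and outgoing half-edges alternate
around every vertex. It is determined by its \textit{rotations}, the
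clockwise cyclic orders of half-edges at the vertices. We call incoming
half-edges \textit{heads} and outgoing ones \textit{tails}, and
\emph{we identify each edge with its head}. Write $E$ for the set of edges
and $T$ for the set of tails.

Let $\omega=\exp(2\pi i/3)$. The letters $\lambda,\mu,\nu$ denote members
of $\{1,\omega,\omega^2\}$, which we call \textit{colours}. Define
bijections $\tau_\mu\colon E\to T$ by
\begin{align*}
\tau_1(e)&=\text{the tail of $e$},\\
\tau_\omega(e)&=\text{the half-edge just after the head $e$ in its rotation},\\
\tau_{\omega^2}(e)&=\text{the half-edge just before the head $e$ in its rotation}.
\end{align*}
Conversely, any three bijections from one finite set onto another specify
edges and alternating rotations in this way. Two dimaps with the same edge
set are \textit{equal} when their triples of bijections agree after a
renaming of the tails. Joining each $e$ to $\tau_\mu(e)$ by a \textit{link}
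of colour $\mu$ gives a bicubic graph $B(G)$ on $E\cup T$, whose components
correspond to those of $G$.

The edges with tails $\tau_\omega(e)$ and $\tau_{\omega^2}(e)$ are the
\textit{left} and \textit{right successors} of $e$. Following left
successors traces the anticlockwise faces (\textit{a-faces}), and following
right successors traces the clockwise faces (\textit{c-faces}). Farr's three
permutations of $E$ are
\begin{equation}\label{eq:sigma}
\sigma_1=\tau_{\omega^2}^{-1}\tau_\omega,\qquad
\sigma_\omega=\tau_\omega^{-1}\tau_1,\qquad
\sigma_{\omega^2}=\tau_1^{-1}\tau_{\omega^2},
\end{equation}
composed from right to left. Their cycles correspond to the vertices,
a-faces and c-faces, respectively. A fixed point of $\sigma_\mu$ is a
\textit{$\mu$-loop}, and a \textit{triloop} is a $\mu$-loop for some $\mu$.
The word \textit{loop} alone has its usual meaning.

The dimap $G^\mu$ has the same edges and tails as $G$, and its bijection of
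colour $\nu$ is $\tau_{\mu\nu}$. Thus $G^\omega$, the \textit{trial} of $G$,
has permutation triple $(\sigma_{\omega^2},\sigma_1,\sigma_\omega)$. It is
the trial of \cite{farr}, with the edge called $e^\omega$ there now simply
called $e$. The vertices of $G^\omega$ are the c-faces of $G$, and the
vertices of $G^{\omega^2}$ are the a-faces of $G$.

If $G$ has vertex set $V$, face set $F$ and $c$ components, its
\textit{genus} $\gamma(G)$ satisfies
\begin{equation}\label{eq:euler}
|V|-|E|+|F|=2c-2\gamma(G).
\end{equation}
Triality preserves $|E|$, $c$ and $|V|+|F|$, so $\gamma(G^\mu)=\gamma(G)$.

\section{Minors}
\label{sec:minors}

Let $e\in E$. Farr's reductions are as follows. In each of them, a vertex
left with no half-edges is discarded.
\begin{itemize}
\item $G[1]e$ is the \textit{contraction} of $e$. Let $w$ be the tail of $e$.
If $e$ is not a loop, the two rotations $(e\,X)$ and $(w\,Y)$ are replaced
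by $(X\,Y)$. If $e$ is a loop, the rotation $(e\,X\,w\,Y)$ is replaced by
the two rotations $(X)$ and $(Y)$.
\item $G[\omega]e$ is formed by deleting $e$ and, if its left successor $g$
is not $e$, moving the tail of $g$ to the place vacated by the tail of $e$.
\item $G[\omega^2]e$ is formed in the same way, using the right successor.
\end{itemize}
A \textit{minor} of $G$ is the result of a sequence of reductions,
possibly empty.

Given a bijection $\tau\colon E\to T$, an edge $e$ and a tail $w$, to
\textit{cancel} the pair $(e,w)$ is to replace $\tau$ by the bijection
$E\setminus\{e\}\to T\setminus\{w\}$ given by
\[
z\longmapsto
\begin{cases}
\tau(e), & \text{if }\tau(z)=w,\\
\tau(z), & \text{otherwise.}
\end{cases}
\]
If $\tau(e)=w$, this merely restricts $\tau$.

\begin{lemma}\label{lem:cancel}
$G[\mu]e$ is obtained by cancelling the pair $(e,\tau_\mu(e))$ in each of
$\tau_1,\tau_\omega,\tau_{\omega^2}$.
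\end{lemma}

\pf
Put $w=\tau_\mu(e)$.

Suppose $\mu=1$. The other edges keep their tails, so $\tau_1$ is restricted.
In both forms of contraction, the head that preceded $w$ is now followed by
$\tau_\omega(e)$, and the head that followed $w$ is now preceded by
$\tau_{\omega^2}(e)$. (Ignore either statement if the head in question
is $e$.) No other adjacencies are created. These are the cancellations in
$\tau_\omega$ and $\tau_{\omega^2}$.

Suppose $\mu=\omega$, so that $w$ is the tail of the left successor $g$.
Up to the names of the tails, the reduction removes the consecutive
half-edges $e,w$ from their rotation and, if $g\ne e$, gives $g$ the tail
$\tau_1(e)$. The last step is the cancellation in $\tau_1$. Closing the gap
in the rotation restricts $\tau_\omega$, and makes $\tau_{\omega^2}(e)$
precede the head that followed $w$, unless that head is $e$. This is the
cancellation in $\tau_{\omega^2}$.

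The case $\mu=\omega^2$ is the mirror image.
\eopf

\begin{thm}\label{thm:trial}
For all $e,\mu,\nu$ we have $G^\mu[\nu]e=(G[\mu\nu]e)^\mu$.
\end{thm}

\pf
On each side we cancel $(e,\tau_{\mu\nu}(e))$ in all three bijections and
rename the colours in the same way.
\eopf

\section{Non-commutativity}
\label{sec:comm}

Reductions can fail to commute only when they compete for a tail. To see
this, we describe the effect of several cancellations at once.

\begin{lemma}\label{lem:paths}
Let $\tau\colon E\to T$ be a bijection, let $e_1,\dots,e_r$ be distinct
edges, and let $w_1,\dots,w_r$ be distinct tails. Form a digraph on
$E\cup T$ with the arcs $z\to\tau(z)$ for $z\in E$ and the arcs
$w_i\to e_i$. After the pairs $(e_i,w_i)$ are cancelled, in any order, each
remaining edge $z$ is mapped to the end of the maximal directed path
starting at $z$.
\end{lemma}

\pf
All indegrees and outdegrees are at most one, and a remaining edge has
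indegree zero, so its path is well defined. Cancelling $(e_i,w_i)$ either
discards a 2-cycle or replaces a segment $z'\to w_i\to e_i\to\tau(e_i)$ by
one arc. This leaves the ends of all the paths fixed. When every pair has
been cancelled, each path is a single arc.
\eopf

\begin{thm}\label{thm:comm}
Let $e_1,\dots,e_r$ be distinct edges. If the tails
$w_i=\tau_{\mu_i}(e_i)$ are distinct, then the reductions
$[\mu_1]e_1,\dots,[\mu_r]e_r$ give the same minor in every order.
\end{thm}

\pf
For $j\ne i$, cancelling $(e_i,w_i)$ does not alter
$\tau_{\mu_j}(e_j)=w_j$, since $w_j\ne w_i$. So in every order the
reductions cancel the same pairs $(e_i,w_i)$, and Lemma \ref{lem:paths}
applies to each colour.
\eopf

Taking $r=2$ and using (\ref{eq:sigma}) gives Farr's commutation theorem.

\begin{cor}\label{cor:comm}
For distinct edges $e,f$,
\begin{align*}
G[\mu]e[\mu]f&=G[\mu]f[\mu]e &&\text{for every }\mu,\\
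G[1]e[\omega]f&=G[\omega]f[1]e &&\text{if }f\ne\sigma_\omega(e),\\
G[\omega]e[\omega^2]f&=G[\omega^2]f[\omega]e &&\text{if }f\ne\sigma_1(e),\\
G[\omega^2]e[1]f&=G[1]f[\omega^2]e &&\text{if }f\ne\sigma_{\omega^2}(e).
\end{align*}
\eopf
\end{cor}

The conditions cannot be dropped. Take a directed triangle with edges
$f,e,h$ in that order, and add an $\omega$-loop, inside its c-face, at the
vertex between $e$ and $h$. Then $G[\omega]f[1]e$ has one vertex. But
$G[1]e[\omega]f$ has two vertices, each carrying one loop. Triality gives
examples for the other two conditions.

In this example $f$ is a 1-loop. So the assertion of
\cite[Lemma 5, Theorem 6]{farr}, that reducing a triloop commutes with every
other reduction, is false as stated. The next theorem gives the exact
answer in the cases left open by Corollary \ref{cor:comm}. Write
\[
N(e)=\{\tau_1(e),\tau_\omega(e),\tau_{\omega^2}(e)\},
\]
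so that $e$ is a triloop precisely when $|N(e)|\le2$.

\begin{thm}\label{thm:exact}
Let $\lambda,\mu,\nu$ be the three colours, and let $e,f$ be distinct edges
with $\tau_\mu(e)=\tau_\nu(f)$. Then $G[\mu]e[\nu]f=G[\nu]f[\mu]e$ if and
only if
\[
|N(e)\cup N(f)|\le3,\quad\text{or}\quad
\tau_\lambda(e)=\tau_\nu(e),\quad\text{or}\quad
\tau_\lambda(f)=\tau_\mu(f).
\]
\end{thm}

\pf
Put
\[
w=\tau_\mu(e)=\tau_\nu(f),\qquad x=\tau_\nu(e),\qquad y=\tau_\mu(f),
\qquad S=\{w,x,y\},
\]
and let $n=|N(e)\cup N(f)|$. Note that $w\ne x$ and $w\ne y$.
The minor $G'=G[\mu]e[\nu]f$ cancels $(e,w)$ and then $(f,x)$, while
$G''=G[\nu]f[\mu]e$ cancels $(f,w)$ and then $(e,y)$.
If $x\ne y$, give the common name $*$ to the tail $y$ of $G'$ and the tail
$x$ of $G''$. The two minors now have the same set of tails. We compute
their bijections by Lemma \ref{lem:paths}.

They agree in colour $\mu$. Indeed, a remaining edge $z$ with
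$\tau_\mu(z)\notin S$ keeps its image. Otherwise $\tau_\mu(z)=x\ne y$, and
$z$ is sent to $*$ in both minors. By symmetry they agree in colour $\nu$.
Hence $G'=G''$ if and only if their bijections $\tau',\tau''$ of colour
$\lambda$ agree.

Write $\tau=\tau_\lambda$. The maps $\tau'$ and $\tau''$ can differ only at
the remaining edges that $\tau$ sends into $S$, and the number of these is
\[
|S\setminus\{\tau(e),\tau(f)\}|=n-2.
\]
Two bijections between the same sets cannot differ at exactly one point.
So $\tau'=\tau''$ if $n\le3$.

Let $n\ge4$. At least one of $\tau(e),\tau(f)$ lies outside $S$, and by
symmetry we may assume that $\tau(f)$ does. In particular $\tau(f)\ne y$,
so we must show that $\tau'=\tau''$ if and only if $\tau(e)=x$.

If $\tau(e)=x$ then $n=4$, so only two edges are in doubt. One of them is
$\tau^{-1}(w)$, which both maps send to $\tau(f)$. Therefore $\tau'=\tau''$.

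If $\tau(e)\ne x$ then $z=\tau^{-1}(x)$ is a remaining edge, and
$\tau'(z)=\tau(f)$. When $x\ne y$ we have $\tau''(z)=*$. When $x=y$, the
inequality $n\ge4$ forces $\tau(e)\notin S$, so $\tau''(z)=\tau(e)$.
In both cases $\tau''(z)\ne\tau'(z)$.
\eopf

Following Farr, call $G$ \textit{totally reduction-commutative} if every
set of reductions on distinct edges gives the same minor in every order.

\begin{thm}\label{thm:total}
The following are equivalent.
\begin{itemize}
\item[(a)] Any two reductions on distinct edges of $G$ commute.
\item[(b)] $G$ is totally reduction-commutative.
\item[(c)] Each component of $G$ either has at most three edges, or consists
entirely of $\mu$-loops for a single $\mu$.
\end{itemize}
\end{thm}

\pf
The second alternative in (c) says that two of the three bijections
coincide on the component. So (c) passes to minors, by Lemma
\ref{lem:cancel}. Also (c) implies (a), by Theorems \ref{thm:comm} and
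\ref{thm:exact}: the first condition of Theorem \ref{thm:exact} holds in a
component with at most three edges, and one of the other two holds in a
component where two bijections coincide. Thus, under (c), we may exchange
any two consecutive reductions in a sequence, which gives (b).
Clearly (b) implies (a).

Assume (a). We may suppose that $G$ is connected and has more than one edge.
For a triloop $f$, let $d(f)$ be the tail joined to $f$ by two links of
$B(G)$. The map $d$ is injective, as $B(G)$ is cubic. Call $N(e)$ a
\textit{triple} if $e$ is not a triloop. Theorem \ref{thm:exact} gives two
facts:
\begin{itemize}
\item[(i)] triples that meet are equal;
\item[(ii)] if $f$ is a triloop and a triple contains $d(f)$, then it
contains $N(f)$.
\end{itemize}
(In each case, apply it to two reductions that compete for the shared
tail. Only its first condition can hold.)

Let $W$ be the set of tails lying in no triple, and let $D$ be the set of
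triloops $f$ with $d(f)\in W$. Then $|D|\le|W|$. By (ii), every link at $W$
ends in $D$. These $3|W|$ links must therefore be all the links at $D$, so
$D\cup W$ is a union of components of $B(G)$.

If $D\cup W$ is empty, then every $N(f)$ lies within a triple, and by (i)
the triples partition $T$. Connectedness gives $|E|=|T|=3$. Otherwise
$D=E$, and $B(G)$ is a cycle with every second link doubled. The colouring
is proper, so all the doubled links use the same two colours. Hence two of
the bijections coincide.
\eopf

Theorems \ref{thm:exact} and \ref{thm:total} replace
\cite[Proposition 14, Theorem 15, Corollary 16, Theorem 18]{farr}, which
fail in both directions. The triangle with a loop, above, is a
``tricircuit'' in Farr's sense, yet has reductions that do not commute.
The dimap given by $\tau_{\omega^j}(e)=e+j$, with $E$ and $T$ both copies of
$\mathbb{Z}/3\mathbb{Z}$, has no triloop, yet is totally
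reduction-commutative.

\section{Excluded minors for fixed genus}
\label{sec:genus}

A \textit{posy} is an alternating dimap with one vertex and two faces.
By (\ref{eq:euler}), a posy of genus $g$ has $2g+1$ edges.

\begin{lemma}\label{lem:genus}
The reduction $[\mu]e$ lowers the genus of $G$ by $0$ or $1$. If it lowers
the genus, then $e$ is a loop of $G^\mu$.
\end{lemma}

\pf
Since $(G[\mu]e)^\mu=G^\mu[1]e$ and triality preserves genus, we may take
$\mu=1$. If $e$ bounds a face by itself, then contraction deletes a loop
bounding a disc (or a whole spherical component), and the genus is
unchanged. Otherwise contraction just omits $e$ from its two face
boundaries, so $|F|$ is unchanged. If $e$ is not a loop, then $|V|-|E|$ and
$c$ are unchanged too. If $e$ is a loop, its vertex splits in two, so
$|V|-|E|$ rises by $2$ and $c$ rises by $0$ or $1$.
Now use (\ref{eq:euler}).
\eopf

\begin{thm}\label{thm:genus}
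Let $k\ge0$ be an integer and $G$ a nonempty alternating dimap. Then
$\gamma(G)<k$ if and only if $G$ has no minor that is a disjoint union of
posies of total genus $k$.
\end{thm}

\pf
By Lemma \ref{lem:genus}, no minor of $G$ has genus greater than
$\gamma(G)$. This proves one direction.

Suppose $\gamma(G)\ge k$, and let $H$ be a nonempty minor of genus at least
$k$ with as few edges as possible. If $H$ has one edge, it is a posy and
$k=0$. Otherwise every reduction of $H$ has genus less than $k$. By Lemma
\ref{lem:genus}, $\gamma(H)=k$, and every edge is a loop in each of $H$,
$H^\omega$ and $H^{\omega^2}$. So each component has a single vertex in
each of these three dimaps. That is, each component of $H$ has one vertex,
one c-face and one a-face, and is a posy.
\eopf

Components of genus zero can be removed from the list of excluded minors
when $k\ge1$. What is left is finite and irredundant.

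\begin{cor}
For $k\ge1$, the minor-minimal alternating dimaps of genus at least $k$ are
exactly the disjoint unions of posies of positive genus whose total genus
is $k$. Each has at most $3k$ edges.
\end{cor}

\pf
A minimal dimap has this form by Theorem \ref{thm:genus}, since a posy of
genus zero disappears when its edge is reduced. Conversely,
(\ref{eq:euler}) shows that a nonempty dimap of genus $g$ has at least
$2g+1$ edges. So every reduction of a posy of positive genus lowers its
genus, and the unions described are minimal. Finally, $2g+1\le3g$ for
$g\ge1$.
\eopf

\end{document}
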